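\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\def\Remark{\smallskip\noindent{\it Remark.~}}
\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\J{\mathcal J}\def\C{\mathcal C}\def\R{\mathcal R}\def\U{\mathcal U}
\def\Cl{\mathcal C\ell}\def\Dl{\mathcal D\ell}
\def\p{\mathfrak p}\def\wi{\widetilde}
\def\Crel{\Cl^{\,rel}}\def\Crelz{\wi{\Cl}{}^{\,rel}}
\def\Sha{\operatorname{Sha}}\def\Gal{\operatorname{Gal}}\def\Hom{\operatorname{Hom}}
\def\cor{\operatorname{cor}}\def\res{\operatorname{res}}\def\rk{\operatorname{rk}_2}
\def\Fr{\operatorname{Fr}}\def\Tr{\operatorname{Tr}}

\begin{document}

\title{\bf\Large On the structure of the wild kernel and of its subgroup of elements of infinite height for an exceptional number field}
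\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\noindent{\bf Résumé.} Pour tout corps de nombres exceptionnel $F$ et tout $i$ impair, nous décrivons entièrement les 2-parties du noyau sauvage $W\!K_{2i}(F)$ et du sous-groupe $K_{2i}^\infty(F)$ des éléments de hauteur infinie, au moyen de classes logarithmiques relatives. Pour $i=1$, cela corrige la formule de rang et le critère de scission donnés pour $K_2^\infty(F)$ par Jaulent et Soriano-Gafiuk. Nous montrons aussi que toute inclusion d'indice 2 entre 2-groupes abéliens finis est ainsi réalisée.\par}
\medskip

{\footnotesize
\noindent{\bf Abstract.} For every exceptional number field $F$ and every odd $i$, we describe the full 2-primary parts of the wild kernel $W\!K_{2i}(F)$ and of the subgroup $K_{2i}^\infty(F)$ of elements of infinite height, by means of relative logarithmic classes. For $i=1$, this corrects the rank formula and the splitting criterion given for $K_2^\infty(F)$ by Jaulent and Soriano-Gafiuk. We list the quadratic fields for which the inclusion splits, and we prove that every inclusion of index 2 between finite abelian 2-groups occurs for infinitely many number fields.\par}

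\bigskip\bigskip
\noindent{\bf Introduction}
\medskip

Let $F$ be a number field and $i\ge1$. The wild kernel $W\!K_{2i}(F)$ is a finite group which contains the subgroup $K_{2i}^\infty(F)$ of elements of infinite height in $K_{2i}(F)$. Since Tate's work \cite{Ta}, one seeks to read both of them on class groups. For an odd prime $\ell$ this is settled. The $\ell$-parts of the two groups agree, Schneider's descent \cite{Sc} expresses them as twisted coinvariants of an Iwasawa module, and their quotients of exponent $\ell^n$ are thus given by the logarithmic classes of $F(\mu_{\ell^n})$ (cf.\ \cite{J1,JM}). The same descent applies to the étale wild kernel at $\ell=2$, provided the Galois group acts on $\Z_2(i)$ through a procyclic quotient.\smallskip

There remains the case where $\ell=2$, the integer $i$ is odd and the field $F$ is {\it exceptional}. The earlier results closest to ours are of two kinds:\smallskip

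- The index $(W\!K_{2i}(F):K_{2i}^\infty(F))$ is 2 if $F$ is {\it special}, and 1 otherwise. This is due to K.~Hutchinson \cite{H1,H2} for $i=1$ and to C.~Weibel \cite{W1} in general (see also \cite{Os}).\smallskip

- The 2-rank of $W\!K_2(F)$ was expressed by J.-F.~Jaulent and F.~Soriano-Gafiuk \cite{JS1} through the group $\Cl_F^{\,pos}$ of positive classes; genus formulas give it in certain quadratic extensions \cite{GL}. The main theorem of \cite{JS2} adds that the subgroup $\wi\Cl{}_F^{\,pos}$ of classes of degree zero has the same 2-rank as $K_2^\infty(F)$, and that it is a direct summand of $\Cl_F^{\,pos}$ exactly when $K_2^\infty(F)$ is one of $W\!K_2(F)$. Algorithms and tables followed in \cite{C1,C2}.\medskip

These class group descriptions concern only quotients of exponent 2. Moreover, the two assertions of \cite{JS2} just quoted fail for some special fields, such as $\Q(\sqrt{31})$ and $\Q(\sqrt{-62})$ (Section 5).\smallskip

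The purpose of this note is to determine the two groups themselves, together with the inclusion of one in the other, for all exceptional $F$ and all odd $i$. Positive classes are built from norms from $F(\sqrt{-1})$. We use instead the {\it kernel} of the norm, twisted along the cyclotomic tower. This gives Theorem \ref{main}, which depends on no conjecture. Theorem \ref{real} then shows that the index 2 is the only constraint on the pair of 2-groups attached to a special field.

\bigskip
\noindent{\bf 1. Reminders on exceptional fields and wild kernels}
\medskip

Let $G_F$ be the absolute Galois group of $F$, let $G_v$ be a decomposition group at the place $v$, and let $\kappa:G_F\to\Z_2^\times$ be the cyclotomic character. We write $F^c$ for the cyclotomic $\Z_2$-extension of $F$, and $\mu(k)$ for the group of roots of unity of 2-power order in a field $k$. A finite place is {\it dyadic} or {\it odd} according as it divides 2 or not.\smallskip

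The field $F$ is {\it exceptional} when $\sqrt{-1}\notin F^c$. We assume this from now on. Then
$$\kappa(G_F)=\{\pm1\}\times(1+2^m\Z_2)$$
for an integer $m=m(F)\ge2$. Put $E=F(\sqrt{-1})$ and $\alpha=2+\zeta+\zeta^{-1}$, where $\zeta$ is a root of unity of order $2^m$. The first layer of $F^c/F$ is $F(\sqrt\alpha)$. Let $\varepsilon,\chi:G_F\to\Z/2$ be the characters of $E$ and of $F(\sqrt\alpha)$. For every odd integer $i$ we have
\begin{equation}\label{cong}
\kappa(\sigma)^{-i}\equiv(-1)^{\varepsilon(\sigma)}+2^m\chi(\sigma)\pmod{2^{m+1}}.
\end{equation}

\noindent{\bf Definition} (cf.\ \cite{H1,JS2}). A place $v$ is {\it logarithmically signed} when $-1\in\kappa(G_v)$. The field $F$ is {\it special} when, at every place $v$, one of the local characters $\varepsilon_v$, $\chi_v$, $\varepsilon_v+\chi_v$ is trivial.\medskip

In the language of \cite{JS2}, the special fields are the exceptional fields which are not logarithmically primitive.\smallskip

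Let $i\ge1$ be odd. We denote by $W_i=W_i(F)$ and $D_i=D_i(F)$ the 2-primary parts of $W\!K_{2i}(F)$ and $K_{2i}^\infty(F)$, written additively. Let $S$ be a finite set of places containing those above 2 and $\infty$, and let $G_S$ be the Galois group of the maximal extension unramified outside $S$. By the theorems of Tate and Rognes--Weibel (\cite{Ta,RW}; cf.\ \cite[VI.8.2, VI.9.11]{W2}), the 2-part of $K_{2i}(O_{F,S})$ is $H^2(G_S,\Z_2(i+1))$ if $i\equiv1 \pmod 4$. If $i\equiv3\pmod4$, it is the subgroup of classes which vanish at the real places. In both cases (cf.\ \cite{W1}),
$$W_i=\ker\Big(H^2(G_S,\Z_2(i+1))\to\bigoplus_{v\in S}H^2(F_v,\Z_2(i+1))\Big).$$

Put $A=\Q_2/\Z_2(-i)$. For a Galois module $M$, let $\Sha(F,M)$ be the group of classes in $H^1(F,M)$ which are trivial at every place, and abbreviate $\Sha=\Sha(F,A)$. Poitou--Tate duality (\cite[\S8.6]{NSW}; cf.\ \cite{Sc,W1}) gives the Pontryagin dual of $W_i$ and the orthogonal of $D_i$:
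\begin{equation}\label{PT}
W_i^\vee=\Sha,\qquad D_i^\perp=\bigcup_{n\ge1}\operatorname{im}\big(\Sha(F,A[2^n])\to\Sha\big).
\end{equation}
For the second formula, note that an element of $W_i$ has infinite height if and only if its image in $H^2(F,\Z/2^n(i+1))$ vanishes for all $n$. That image lies in the group of locally trivial classes, whose dual is $\Sha(F,A[2^n])$.

\bigskip
\noindent{\bf 2. The groups of relative logarithmic classes}
\medskip

We use the notation of 2-adic class field theory \cite{J2,J3}. For a number field $k$, put $\R_{k_w}=\varprojlim k_w^\times/k_w^{\times2^n}$. Let $\J_k$ be the restricted product of these groups and $\R_k=\Z_2\otimes k^\times$. The compact group $\C_k=\J_k/\R_k$ is the Galois group of the maximal abelian pro-2-extension of $k$. The group $\wi\U_{k_w}$ of {\it logarithmic units} is the norm group of $k_w^c/k_w$; at a finite place, $\R_{k_w}/\wi\U_{k_w}\simeq\Z_2$.

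The group of logarithmic divisors $\Dl_k=\J_k/\prod_w\wi\U_{k_w}$ is thus the free $\Z_2$-module on the finite places. Its quotient $\Cl_k$ by the image of $\R_k$ is a finitely generated $\Z_2$-module. The classes acting trivially on $k^c$ form the subgroup $\wi\Cl_k$ of classes of degree zero.\medskip

\noindent{\bf Definition.} The group of {\it relative classes} $\Crel_F$ is the quotient of $\Cl_E$ by the classes of the divisors fixed by $\Gal(E/F)$. We denote by $\Crelz_F$ the image of $\wi\Cl_E$ in it.\medskip

To reach all exponents, we go up the tower. For $n\ge m$, put
$$L=F(\mu_{2^{n+1}}),\qquad K=L\cap F^c,\qquad N=N_{L/K}.$$
Then $\Gal(L/F)=\langle\delta\rangle\times\langle\gamma\rangle$, where $\delta$ inverts the elements of $\mu_{2^{n+1}}$ and $\gamma$ raises them to the power $1+2^m$. The element $\delta$ generates $\Gal(L/K)$. The element $\gamma$ generates $\Gal(L/E)\simeq\Gal(K/F)$, of order $2^{n+1-m}\ge2$. Put
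$$\theta=\gamma-(1+2^m)^{-i}\ \in\ \Z_2[\Gal(L/F)].$$
Consider the three nested groups of idèles
\begin{align*}
\J_L^{(i)}&=\{x\in\J_L\mid Nx\in\J_K^{\theta}\R_K\},\\
\J_L^{(i),st}&=\{x\in\J_L\mid Nx\in\J_K^{\theta}\},\\
\U_L^{(i)}&=\{x\in\J_L^{(i),st}\mid x_w\in\wi\U_{L_w}\text{ for every $w$ split in }L/K\}.
\end{align*}

\noindent{\bf Definition.} The group $\Cl^{(i)}_{F,n}$ of {\it relative classes of weight $i$ and level $n$} is the quotient of the compact group $\J_L^{(i)}/\J_L^\theta\R_L$ by the closure of the image of $\U_L^{(i)}$. The image of $\J_L^{(i),st}$ in it is the subgroup $\Cl^{(i),st}_{F,n}$ of {\it strict} classes.

\bigskip
\noindent{\bf 3. Statement of the Main Theorem}
\medskip

\begin{Th}\label{main}
Let $F$ be an exceptional number field, $m=m(F)$, and let $i\ge1$ be odd.\smallskip

(i) For every $n\ge m$ there are isomorphisms, the second induced by the first,
$$W_i/2^nD_i\ \simeq\ \Z_2(i)\otimes\Cl^{(i)}_{F,n},\qquad D_i/2^nD_i\ \simeq\ \Z_2(i)\otimes\Cl^{(i),st}_{F,n}.$$
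For all large $n$ the group $\Cl^{(i),st}_{F,n}$ is killed by $2^{n-1}$. Whenever it is, the inclusion $D_i\subset W_i$ is isomorphic to the inclusion $\Cl^{(i),st}_{F,n}\subset\Cl^{(i)}_{F,n}$.\smallskip

(ii) Put $r=m$ if $F$ is special, and $r=m-1$ otherwise. Then
$$W_i/2^rW_i\ \simeq\ \mu_{2^r}^{\otimes i}\otimes\Crel_F,\qquad D_i/2^{m-1}D_i\ \simeq\ \mu_{2^{m-1}}^{\otimes i}\otimes\Crelz_F.$$
In particular $\rk W_i=\rk\Crel_F$ and $\rk D_i=\rk\Crelz_F$. The indices $(W_i:D_i)$ and $(\Crel_F:\Crelz_F)$ are both 2 if $F$ is special, and both 1 otherwise.\smallskip

(iii) If $F$ is special, the following conditions are equivalent:

\quad (a) $D_i$ is a direct summand of $W_i$;

\quad (b) $\Crelz_F$ is a direct summand of $\Crel_F$;

\quad (c) there is no $b\in F^\times$, of even valuation at every odd place, such that $\alpha b^2\in\mu(F_v)F_v^{\times4}$ at every dyadic place $v$.

\noindent In particular, condition (a) does not depend on the odd integer $i$.
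\end{Th}

For $i=1$, parts (ii) and (iii) show that the exceptional case of the theorem of \cite{JS2} holds once positive classes are replaced by relative classes. The next result shows that all conceivable pairs of groups do appear.

\begin{Th}\label{real}
Let $B$ be a finite abelian 2-group and $B'$ a subgroup of index 2. Let $m\ge2$, and let $i\ge1$ be odd. There are infinitely many totally imaginary special fields $F$, of degree $2^{m-1}|B|$ and with $m(F)=m$, for which the inclusion $D_i(F)\subset W_i(F)$ is isomorphic to $B'\subset B$. If $2^{m-1}B=0$, each of these fields has this property for all odd $i$ at once.
\end{Th}

\bigskip
\noindent{\bf 4. Proof of the Main Theorem}
\medskip

Fix $\tau\in G_F$ with $\kappa(\tau)=-1$. Call a continuous cocycle $f:G_F\to A$ {\it normalized} when $f(\tau)=0$. For $a\in A$, write $\partial a$ for the coboundary $\sigma\mapsto(\kappa(\sigma)^{-i}-1)a$. We have $\partial a(\tau)=-2a$, and $\partial a=0$ if $2a=0$. Hence {\it each class of $H^1(F,A)$ contains exactly one normalized cocycle}, with which we identify it. In particular, a class is killed by $2^n$ if and only if this cocycle has its values in $A[2^n]$.

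We view quadratic characters as cocycles with values in $A[2]=\Z/2$. Then $\chi$ is normalized and nonzero, while $\varepsilon=\partial(1/4)$.\smallskip

The first lemma collects known facts; its last assertion is the index theorem of Hutchinson and Weibel.

\begin{Lem}\label{basic}
(a) If $-1\notin\kappa(G_v)$, a cocycle $G_v\to A$ is a coboundary if and only if it vanishes on $G_v\cap\ker\kappa$.

(b) We have $\Sha\subset2H^1(F,A)$.

(c) If $F$ is special, then $\chi$ is locally trivial with coefficients in $A[2^{m+1}]$. Otherwise $\chi\notin\Sha$. In both cases $D_i^\perp=\Sha\cap\langle\chi\rangle$.
\end{Lem}

\begin{proof}
(a) We may assume that $v$ is finite. Then $\kappa(G_v)\simeq\Z_2$. A generator $g$ acts nontrivially on $A$, so that $H^1(\kappa(G_v),A)=A/(g-1)A=0$.

(b) The obstruction to halving an element of $\Sha$ is a locally trivial element of $H^2(F,A[2])=\operatorname{Br}(F)[2]$. It is therefore zero.

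(c) By \eqref{cong}, $\chi_v$ equals $\partial(2^{-m-1})$, $0$ or $\partial(1/4)$ according as $\varepsilon_v$, $\chi_v$ or $\varepsilon_v+\chi_v$ is trivial. If none of these is trivial, then $\kappa(G_v)=\kappa(G_F)$. An equality $\chi_v=\partial a$, evaluated at an element with $\kappa=-1$, would then give $2a=0$ and $\chi_v=0$, which is false.

By \eqref{PT}, it remains to see that the image $f$ of a class of $\Sha(F,A[2^n])$ lies in $\langle\chi\rangle$. Over $F(\mu_{2^n})$ this class becomes a locally trivial homomorphism, hence zero. So $f$ factors through the abelian group $\kappa(G_F)$, and $f(\sigma)=f(\sigma\tau)=f(\tau\sigma)=-f(\sigma)$. Thus $f$ is a quadratic character of $\kappa(G_F)$ which is trivial on $-1$.
\end{proof}

\noindent{\it Proof of (i).} Fix $n\ge m$ and put $M=A[2^{n+1}]$. By Lemma \ref{basic}(c), the dual of $W_i/2^nD_i$ is
$$\Sha_n=\{f\in\Sha\mid 2^nf\in\langle\chi\rangle\}.$$
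We compare it with the dual of $\Cl^{(i)}_{F,n}$. Say that a place $v$ of $F$ is {\it split} if the places of $K$ above $v$ split in $L$, that is, if no element of $G_v$ induces $\delta$. Write $\cor$ for the corestriction from $E$ to $F$.

\begin{Lem}\label{dual}
The group of continuous homomorphisms $\Cl^{(i)}_{F,n}\to A$ is identified with the group $\mathcal H$ of those $h\in\cor H^1(E,M)\subset H^1(F,M)$ such that

- $h_v$ is zero in $H^1(F_v,M)$ when $v$ is not split;

- $h_v$ has image zero in $H^1(F_v,A)$ when $v$ is split.

\noindent The orthogonal of the strict classes is $\mathcal H\cap\Sha(F,M)$.
\end{Lem}

\begin{proof}
A subgroup of order $2^j$ of $\langle\gamma\rangle$ has invariants $2^jM$ in $M$, and its norm acts as $2^j$ times a unit. Its Tate cohomology on the finite module $M$ therefore vanishes. Let $M'$ be the twist of $M$ by $\varepsilon$; the group $G_K$ acts trivially on $M'$. Inflation-restriction and class field theory give
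$$H^1(E,M)=\Hom(\C_L/\C_L^\theta,M),\qquad H^1(F,M')=\Hom(\C_K/\C_K^\theta,M).$$
Both quotients are killed by $2^{n+1}$, since $\Z_2[\langle\gamma\rangle]/\theta=\Z/2^{n+1}$. So these are their full groups of $A$-valued characters. Restriction from $F$ to $E$ is dual to $N$.

The sequence $0\to M'\to\operatorname{Ind}_E^FM\to M\to0$ gives the exact sequence
$$H^1(F,M')\xrightarrow{\ \res\ }H^1(E,M)\xrightarrow{\ \cor\ }H^1(F,M).$$
Thus $\varphi\in H^1(E,M)$ is trivial on
$$\ker\big(N:\C_L/\C_L^\theta\to\C_K/\C_K^\theta\big)=\J_L^{(i)}/\J_L^\theta\R_L$$
if and only if $h=\cor\varphi$ is zero. The character group of this kernel is therefore $\cor H^1(E,M)$.

Let $\J_{L,v}$ and $\wi\U_{L,v}$ be the products of the $\R_{L_w}$ and of the $\wi\U_{L_w}$ for $w\mid v$, and similarly for $K$. By Shapiro's lemma and local class field theory, the same argument applies above $v$. It shows that $\varphi$ is trivial on $\{x\in\J_{L,v}\mid Nx\in\J_{K,v}^\theta\}$ if and only if $h_v=0$. Since $\varphi(x)$ is the finite sum of the $\varphi(x_v)$, this gives the condition at the non-split places and the last assertion.

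Now let $v$ be split and finite. If $x\in\wi\U_{L,v}$ and $Nx=y^\theta$, then $y\in\wi\U_{K,v}$, because $\theta$ is injective on $\Dl_K$. As $v$ is split, $N:\wi\U_{L,v}\to\wi\U_{K,v}$ is onto, with kernel $\wi\U_{L,v}^{1-\delta}$. The component of $\U_L^{(i)}$ at $v$ is thus $\wi\U_{L,v}^{1-\delta}\,\wi\U_{L,v}^{\theta}$. Since $\delta$ acts on $M$ by $-1$, the restriction of $h$ to $L$ is the character $x\mapsto\varphi(x^{1-\delta})$. Hence $\varphi$ kills this component if and only if $h$ vanishes on $G_v\cap\ker\kappa$. As $-1\notin\kappa(G_v)$, Lemma \ref{basic}(a) completes the proof.
\end{proof}

\begin{Lem}\label{key}
The map $H^1(F,M)\to H^1(F,A)$ induces an isomorphism $\mathcal H\simeq\Sha_n$.
\end{Lem}

\begin{proof}
For $h\in H^1(F,M)$, let $\bar h$ be the quadratic character deduced from $h$ by the map $2^n:M\to A[2]$. Since $(\tau-1)M=2M$, the class $h$ contains a normalized cocycle with values in $M$ if and only if $\bar h(\tau)=0$.

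Let $h\in\mathcal H$. The character $\bar h$ is trivial at every non-split place. By Chebotarev's theorem it vanishes on the coset $\tau G_L$, hence on $G_K$. So $\bar h\in\langle\chi\rangle$, and $h$ is represented by a normalized cocycle. This cocycle lies in $\Sha_n$ and determines $h$. Thus $\mathcal H$ injects into $\Sha_n$.

Conversely, let $f\in\Sha_n$. It has its values in $M$. Let $v$ be non-split, write $f=\partial a$ on $G_v$, and take $\sigma\in G_v$ inducing $\delta$. Then $\chi(\sigma)=0$, so $2^nf(\sigma)=0$. As $\kappa(\sigma)^{-i}-1$ has valuation 1, we get $a\in M$. So $f$ satisfies all the local conditions defining $\mathcal H$.

It remains to show that $f$ is a corestriction with coefficients in $M$. By Lemma \ref{basic}(b), $f=2g$ for a normalized cocycle $g$. Write $2^{n+1}g=e\chi$ with $e\in\{0,1\}$, and put
$$g'=g-\partial\big(e\,2^{-(n+m+2)}\big).$$
By \eqref{cong}, $2^{n+1}g'$ vanishes on $G_E$. So $g'$ restricts to a cocycle $\varphi:G_E\to M$. The class $h=\cor\varphi\in H^1(F,M)$ has image $\cor\res g=f$ in $H^1(F,A)$. On quadratic characters, corestriction is composition with the transfer, which sends $\tau$ to $\tau^2$. Therefore
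$$\bar h(\tau)=2^ng'(\tau^2)=2^n(1+\tau)g'(\tau)=0.$$
So $h$ contains a normalized cocycle, and this cocycle must be $f$.
\end{proof}

The two lemmas give the first isomorphism of (i). By \eqref{PT}, the subgroup $\mathcal H\cap\Sha(F,M)$ maps into $D_i^\perp$. It maps onto it by Lemma \ref{basic}(c), since $A[2^{m+1}]\subset M$. This gives the second isomorphism. Finally, $D_i$ is finite, so $2^{n-1}$ kills $D_i/2^nD_i$ if and only if it kills $D_i$. This proves (i).\medskip

\noindent{\it Proof of (ii).} For a place $w$ of $E$, let $G_w\subset G_E$ be its decomposition group. By class field theory, the dual $X$ of $\Crel_F$ is the group of characters $\varphi:G_E\to\Q_2/\Z_2$ satisfying the following conditions:\smallskip

(1) $\varphi$ is trivial on the image of $\J_F$, that is, on the image of the transfer. This means that $\varphi(\tau\sigma\tau^{-1})=-\varphi(\sigma)$ for $\sigma\in G_E$, and $\varphi(\tau^2)=0$.

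(2) $\varphi$ is trivial on $G_w\cap\ker\kappa$ if $w$ is split in $E/F$.

(3) $\varphi$ is trivial on $G_w$ if $w$ is not split in $E/F$.\smallskip

The group $G_F$ acts on $A[2^m]$ through $(-1)^\varepsilon$. Restriction to $G_E$ is therefore a bijection from the normalized cocycles killed by $2^r$ to the characters killed by $2^r$ which satisfy condition (1). Its inverse is given by $f(\sigma)=f(\sigma\tau)=\varphi(\sigma)$ for $\sigma\in G_E$. We claim that it induces an isomorphism
\begin{equation}\label{X}
\Sha[2^r]\simeq X[2^r].
\end{equation}

At a place split in $E/F$, condition (2) is local triviality, by Lemma \ref{basic}(a). Suppose that $v$ is not split in $E/F$, and let $w\mid v$. Choose $\sigma_0\in G_v\smallsetminus G_w$ and $a\in A$ with $f(\sigma_0)=\partial a(\sigma_0)$. This determines $a$ modulo $A[2]$, hence determines $\partial a$, and $2^{r+1}a=0$. The cocycle $f$ is a coboundary on $G_v$ if and only if $f=\partial a$ on $G_w$. By \eqref{cong},
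$$\partial a(\sigma)=\chi(\sigma)\,2^ma\qquad(\sigma\in G_w).$$
If $F$ is special, this is zero because $\chi_v\in\{0,\varepsilon_v\}$. If not, it is zero because $r+1=m$. So local triviality at $v$ is condition (3), and the isomorphism \eqref{X} follows.

A character in $X$ is trivial on $\Crelz_F$ if and only if it factors through $\Gal(E^c/E)$. By condition (1) it is then killed by 2, so it is $0$ or $\chi|_{G_E}$. Now $\chi|_{G_E}$ corresponds to $\chi$, and so lies in $X$ exactly when $F$ is special. This gives the assertion on indices. It also shows that the dual isomorphism $W_i/2^rW_i\simeq\mu_{2^r}^{\otimes i}\otimes\Crel_F$ matches the images of $D_i$ and of $\Crelz_F$.

If $F$ is not special, we are done. If it is, then $2^mW_i\subset2^{m-1}D_i$ and $2^m\Crel_F\subset2^{m-1}\Crelz_F$. The second isomorphism follows on reducing the two images modulo $2^{m-1}$.\medskip

\noindent{\it Proof of (iii).} In a compact abelian group, the kernel of a character of order 2 is a direct summand if and only if the character is nontrivial on some element of order 2. Equivalently, the character is not a double in the dual group. So (a) means that $\chi\notin2(\Sha[4])$, and (b) means that $\chi|_{G_E}\notin2(X[4])$. They are equivalent by \eqref{X}, since $r=m\ge2$.

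The proof of \eqref{X} is valid for every odd integer $i$, including $i=-1$. In that case $A=\mu_{2^\infty}$, and Kummer theory gives $H^1(F,A)=F^\times\otimes\Q_2/\Z_2$ and
\begin{equation}\label{kum}
\Sha(F,\mu_{2^\infty})[2^j]=\{x\in F^\times\mid x\in\mu(F_v)F_v^{\times2^j}\text{ for all }v\}/\pm F^{\times2^j}.
\end{equation}
The halves of $\chi=\alpha\otimes\frac12$ are the $\alpha b^2\otimes\frac14$ with $b\in F^\times$. At an infinite place the local condition on $\alpha b^2$ is empty. At an odd place, where $\alpha$ is a unit, it says that $b$ has even valuation. So (b) is equivalent to (c), and Theorem \ref{main} is proved.\qed\medskip

In many cases, the whole group $D_i$ can be read on ordinary logarithmic classes.

\begin{Cor}
Let $e$ be the number of logarithmically signed dyadic places of $F$, and let $n\ge m$. There is a surjection from the coinvariants
$$\big(\mu_{2^n}^{\otimes i}\otimes\Crelz_K\big)_{\langle\gamma\rangle}\longrightarrow D_i/2^nD_i$$
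whose kernel is elementary of rank at most $e$, and at most $e-1$ if $F$ is not special.
\end{Cor}

\begin{proof}
Put $\Gamma=\Gal(F^c/F)$. The field $K$ is exceptional with $m(K)=n+1$. Part (ii) identifies $\mu_{2^n}^{\otimes i}\otimes\Crelz_K$ with $D_i(K)/2^nD_i(K)$. This identification is equivariant, being dual to the restriction of cocycles to $\ker\kappa$.

Since $\Gamma\simeq\Z_2$ and $H^0(F^c,A)=A[2]$, we have $H^1(F^c,A)^\Gamma=H^1(F,A)/\langle\chi\rangle$, and similarly over $K$. By Lemma \ref{basic}(c), $D_i(F)^\vee$ and $D_i(K)^\vee$ are the images of $\Sha(F,A)$ and $\Sha(K,A)$ in $H^1(F^c,A)$. The first is contained in the invariants of the second, which gives the surjection.

An invariant element of $D_i(K)^\vee$ comes from a class $z\in H^1(F,A)$, unique up to $\chi$, such that each $z_v$ dies over $F_v^c$. The kernel of $H^1(F_v,A)\to H^1(F_v^c,A)$ has order 2 at the $e$ places of the statement. It is zero at the other finite places by Lemma \ref{basic}(a), and at the infinite places. So $(D_i(K)^\vee)^\Gamma/D_i(F)^\vee$ embeds in the quotient of $(\Z/2)^e$ by the image of $\chi$. That image is nonzero if $F$ is not special. We conclude by taking $2^n$-torsion and dualizing.
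\end{proof}

\bigskip
\noindent{\bf 5. Quadratic fields and comparison with positive classes}
\medskip

Let $F=\Q(\sqrt d)$ with $d$ squarefree. It is special if and only if $d\ne-1,\pm2$ and $d\in e\,\Q_2^{\times2}$ for some $e\in\{-1,-2,2\}$. In that case $m=2$ and $\alpha=2$. For $i=1$, these fields are studied in \cite{H2} and tabulated in \cite{C1,C2}. Criterion (c) gives a complete list for all odd $i$. For a prime $p\equiv1\pmod8$, write $(2/p)_4=\pm1$ for the quartic residue symbol.

\begin{Prop}\label{quad}
Let $F=\Q(\sqrt d)$ be special, and let $p$ run through the odd primes dividing $d$. Then $D_i$ fails to be a direct summand of $W_i$ exactly in the following cases:\smallskip

(a) $d\equiv-1\pmod{16}$ or $d\equiv-2\pmod{32}$, and every $p$ is $\equiv\pm1\pmod8$;\smallskip

(b) $d\equiv2\pmod{16}$, $d>0$, every $p$ is $\equiv1$ or $3\pmod8$, and either some $p$ is $\equiv3\pmod8$, or none is and $\prod_p(2/p)_4=1$.
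\end{Prop}

\begin{proof}
Let $k=\Q_2(\sqrt e)$ be the dyadic completion. For $e=-1,-2,2$ respectively, put $\varpi=1+\sqrt{-1},\ \sqrt{-2},\ \sqrt2$. Its norm is $\nu=2,\ 2,\ -2$. Since $\varpi^2\in2\mu(k)$, Theorem \ref{main}(iii) shows that splitting fails if and only if some $b\in F^\times$, of even valuation at the odd places, lies in $\varpi\mu(k)k^{\times2}$. In all three cases,
$$\Omega:=\Q_2^\times\cap\mu(k)k^{\times2}=\{2^ju\mid j\in\Z,\ u\equiv\pm1\ (\mathrm{mod}\ 8)\}.$$
We shall use the following identity, valid for an element $c$ of norm $z^2$ in any quadratic extension:
\begin{equation}\label{h90}
c\,(\Tr c+2z)=(c+z)^2.
\end{equation}

The norm of such a $b$ lies in $\langle-1,2\rangle\Q^{\times2}$ and in $\nu\Q_2^{\times2}$, hence in $\nu\Q^{\times2}$. By Hasse's norm theorem, 2 is a norm from $F$ if and only if every $p$ is $\equiv\pm1\pmod 8$. Likewise $-2$ is a norm if and only if $d>0$ and every $p$ is $\equiv1,3\pmod8$.

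Assume then that $\nu$ is a norm, and choose integers without common factor such that
$$x^2-dy^2=\nu z^2.$$
The element $b_0=x+y\sqrt d$ has even valuation at the odd places. By \eqref{h90}, the candidates for $b$ are, up to squares, the $\rho b_0$ with $\rho\in\Z$ dividing $2d$. Write $y\sqrt d=Y\sqrt e$ with $Y\in\Z_2$, and put $T=\Tr(b_0/\varpi)+2z$. With the signs chosen below, $T\ne0$. By \eqref{h90} again, splitting fails if and only if $\rho T\in\Omega$ for some $\rho$.

When $\nu=2$, every $\rho$ lies in $\Omega$. Moreover 2 is then a square modulo each odd prime dividing $y$, so $y^2\equiv1\pmod{16}$ if $y$ is odd.\smallskip

{\it Case $e=-1$.} The integers $x,y,z$ are odd. Choose their signs so that $x=z+4a$ and $Y=z+4a'$ with $a,a'\in\Z_2$. The equation $x^2+Y^2=2z^2$ becomes $z(a+a')=-2(a^2+a'^2)$. Hence $a\equiv a'\pmod2$ and $a+a'\equiv4a\pmod8$. So $T/4=z+a+a'\equiv x\pmod8$. As $d\equiv x^2-2\pmod{16}$, we have $T\in\Omega$ if and only if $d\equiv-1\pmod{16}$.\smallskip

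{\it Case $e=\pm2$.} Here $Y^2-z^2=x^2/e$, so $y$ and $z$ are odd and $x=4t$. Choose $z\equiv Y\pmod4$. Then $T=4s$, where $s=(Y+z)/2$ is a unit, and
$$sY=s^2+et^2,\qquad sz=s^2-et^2.$$
Note that $s^2-2t^2\equiv\pm1\pmod8$. For $e=-2$, it follows that $T\in\Omega$ if and only if $Y^2=-y^2d/2$ is $\equiv1\pmod{16}$. This means that $d\equiv-2\pmod{32}$.

For $e=2$, if some $p$ is $\equiv3\pmod8$, then $T$ or $pT$ lies in $\Omega$. Otherwise every $\rho$ lies in $\Omega$, and the condition is $z\equiv\pm1\pmod8$. We may then take $y=1$, since $d'=d/2$ is of the form $z^2+8t^2$. From $z^2\equiv-8t^2\pmod p$ we get $(z/p)=(2/p)_4\,(t/p)$. Quadratic reciprocity gives $(t/d')=1$ and $(z/d')=(d'/|z|)=(2/|z|)$. Hence $(2/|z|)=\prod_p(2/p)_4$.
\end{proof}

\noindent{\bf Example.} For $d=-161$, the table of \cite{C1} gives $W\!K_2(F)\simeq\Z/2\oplus\Z/8$ and leaves $K_2^\infty(F)$ undetermined. We are in case (a), so $K_2^\infty(F)\simeq\Z/2\oplus\Z/4$.\medskip

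We now turn to the positive classes of \cite{JS2}. Let $\J_F^{pos}$ be the group of idèles whose component lies in $\ker\varepsilon_v$ at the logarithmically signed places, and in $\wi\U_{F_v}$ elsewhere. Then $\Cl_F^{\,pos}$ is the kernel of $\varepsilon$ in $\mathcal P=\J_F/\J_F^{pos}\R_F$, and $\wi\Cl{}_F^{\,pos}$ is its subgroup acting trivially on $F^c$. A logarithmically signed place $v$ gives a decomposition $\mathcal P=\Cl_F^{\,pos}\oplus\R_{F_v}/\ker\varepsilon_v$.\medskip

\noindent{\bf Example.} Let $F=\Q(\sqrt p)$, with $p\equiv15\pmod{16}$ prime. Only the real places are logarithmically signed. The class number is odd. So the classes in $F^\times/F^{\times2}$ of even valuation at the odd places form a space of dimension 3, and some of them have odd valuation at the dyadic place $\p$. Those which define characters of $\mathcal P$ lie in $\langle\sqrt{-1}\rangle F_\p^{\times2}$, so $\rk\mathcal P\le2$. Thus $\Cl_F^{\,pos}$ is procyclic. As it maps onto $\Gal(F^c/F)$, the group $\wi\Cl{}_F^{\,pos}$ is trivial. Yet by Proposition \ref{quad}, $D_1$ is not a direct summand of $W_1$, and in particular $D_1\ne0$.\medskip

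\noindent{\bf Example.} Let $F=\Q(\sqrt{-62})$. The dyadic place $\p$ is logarithmically signed, with $F_\p=\Q_2(\sqrt2)$. The group $\Cl_F^{\,pos}$ is the quotient of the ideal class group $\Z/8$ by the class of $\p$, which has order 2. So $\Cl_F^{\,pos}\simeq\Z/4$. The decomposition group of $\p$ has index 2 in $\Gal(F^c/F)$. Hence $\wi\Cl{}_F^{\,pos}$ has order 2 and is not a direct summand. Yet $D_1=0$, by Lemma \ref{base} below with $m=2$ and $\pi=31$.

\Remark The rank formula and the splitting criterion of \cite{JS2} for $K_2^\infty(F)$ thus fail in both directions. The proof given there deduces the splitting from the fact that the image of $K_2^\infty(F)$ in $W\!K_2(F)/2$ is a hyperplane. But every subgroup of index 2 has this property.

\bigskip
\noindent{\bf 6. Proof of the realization theorem}
\medskip

We start from a field with $\Sha=\langle\chi\rangle$, and enlarge this group by successive quadratic extensions. The strategy is modelled on the constructions of Yahagi \cite{Ya} and Ozaki \cite{Oz} for class groups and class field towers, with $H^1(G_S,\Z_2(i+1))$ in place of the units.\smallskip

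Let $F_0=\Q(\zeta+\zeta^{-1})$, with $\zeta$ of order $2^m$, and let $\p$ be its unique dyadic place. By Chebotarev's theorem there is a totally positive $\pi\in F_0$ which generates an odd prime ideal and is such that $-\pi$ is a square at $\p$.

\begin{Lem}\label{base}
The field $F=F_0(\sqrt{-\alpha\pi})$ is totally imaginary and special, with $m(F)=m$. For every odd $i$ we have $W_i(F)\simeq\Z/2$ and $D_i(F)=0$.
\end{Lem}

\begin{proof}
The element $\alpha$ is totally positive and is a uniformizer at $\p$. So $F$ is totally imaginary. Since $F/F_0$ ramifies at $\pi$, we have $\kappa(G_F)=\kappa(G_{F_0})$. The only dyadic completion of $F$ is $k=F_{0,\p}(\sqrt\alpha)$, on which $\chi$ is trivial. Hence $F$ is special. Also $\mu(k)=\{\pm1\}$.

By Weber's theorem, $F_0$ has odd narrow class number. Consequently:\smallskip

$(*)$ an element of $F_0^\times$ which has even valuation at the odd places and is a square at $\p$ is a square in $F_0$.\smallskip

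Let $x\in F^\times$ have even valuation at the odd places and lie in $\pm k^{\times2}$. Its norm to $F_0$ is a square, by $(*)$. By \eqref{h90} we may assume, modulo $F^{\times2}$, that $x\in F_0^\times$. Multiplying by $-\alpha\pi$ if necessary, we may assume that $x$ has even valuation at all odd places of $F_0$. As $x\in\langle-1,\alpha\rangle F_{0,\p}^{\times2}$, property $(*)$ gives $x\in\langle-1,\alpha\rangle F_0^{\times2}$. By \eqref{X} and \eqref{kum}, $W_i$ is cyclic.

Suppose that an element $b$ as in Theorem \ref{main}(iii)(c) exists. Then $b\in\pm\sqrt\alpha\,k^{\times2}$, so $-\alpha N_{F/F_0}b$ is a square in $F_0$ by $(*)$. This is impossible, because it is totally negative. So $D_i$ is a direct summand of index 2 in the cyclic 2-group $W_i$.
\end{proof}

\begin{Lem}\label{step}
Let $F$ be a totally imaginary special field with $r_2$ complex places. In each of the two cases below, there are infinitely many quadratic extensions $F'/F$, with $F'$ special and $m(F')=m(F)$, such that restriction embeds $\Sha(F,A)$ in $\Sha(F',A)$ and has the stated property.\smallskip

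(a) If $\rk W_i(F)\le r_2$: this embedding is onto.\smallskip

(b) If $\rk W_i(F)<r_2$ and $x\in\Sha(F,A)$ is given: the image has index 2, and some element $y$ outside it satisfies $2y=x$.
\end{Lem}

\begin{proof}
Let $S$ be the set of dyadic and infinite places, and $V=H^1(G_S,\Z/2)$. Let $\mathcal T\subset V$ be the image of $H^1(G_S,\Z_2(i+1))$. This last module has rank $r_2$ and nontrivial cyclic torsion, and its reduction modulo 2 injects into $V$. So $\mathcal T$ has dimension $t=r_2+1$.

Let $v$ be odd. We write $\Fr_v$ for evaluation at Frobenius, a linear form on the quadratic characters unramified at $v$. As in Lemma \ref{basic}(a), an unramified class in $H^1(F_v,A)$ is zero, so $H^1(F_v,A)$ embeds in the character group of the inertia group. In particular, $H^1(F_v,A)[2]$ has order 2, and is generated by the image of any ramified quadratic character.

The {\it support} of $z\in H^1(F,A)$ is the finite set of places where $z_v\ne0$. For a finite set $Q$ of odd places, we use two facts.\smallskip

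(A) There is a quadratic character which is trivial at the dyadic places and ramified exactly on $Q$ if and only if $\sum_{v\in Q}\Fr_v$ vanishes on $V$. This is the criterion of Gras and Munnier \cite{GM}; it also follows from the Poitou--Tate sequence for $\Z/2$.\smallskip

(B) If $z$ has support $Q$ and $2z\in\Sha$, then $\sum_{v\in Q}\Fr_v$ vanishes on $\mathcal T$. Indeed, let $u\in H^1(G_S,\Z_2(i+1))$ have image $\bar u\in\mathcal T$. The invariant of the Brauer class $z\cup u$ is $\frac12\Fr_v(\bar u)$ at $v\in Q$ and zero elsewhere, and the invariants add up to zero.\smallskip

We prove (b) in three steps.\smallskip

{\it Construction of $F'$.} By Lemma \ref{basic}(b), $x=2y$ for some $y\in H^1(F,A)$. Each $y_v$ is killed by 2, so it comes from a local quadratic character. By weak approximation, after adding a global quadratic character to $y$ we may assume that its support $Q$ contains only odd places. Choose an odd place $q\notin Q$ with $\Fr_q=\sum_{v\in Q}\Fr_v$ on $V$. Add to $y$ the character given by (A) for $Q\cup\{q\}$. Now $y$ has support $\{q\}$, and still $2y=x$. By (B), $\Fr_q$ vanishes on $\mathcal T$.

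Let $\mathcal S$ be the space of quadratic characters whose image in $H^1(F,A)$ has support contained in $\{q\}$. The kernel of $H^1(F,\Z/2)\to H^1(F,A)$ is $\langle\varepsilon\rangle$, so
$$\dim\mathcal S\le\rk W_i(F)+2\le t.$$
Hence there is a linear map $\mathcal T+\mathcal S\to\mathcal T\simeq\mathbb F_2^{\,t}$ which is bijective on $\mathcal T$ and injective on $\mathcal S$. To obtain one, extend the identity of $\mathcal T$ by embedding a complement of $\mathcal S\cap\mathcal T$ in $\mathcal S$ into a complement of $\mathcal S\cap\mathcal T$ in $\mathcal T$.

By Chebotarev's theorem, this map is $(\Fr_{p_1},\dots,\Fr_{p_t})$ for distinct odd places $p_j\ne q$. Choose a further odd place $p_0$, in one of infinitely many ways, so that $\sum_{v\in P}\Fr_v$ vanishes on $V$, where $P=\{q,p_0,\dots,p_t\}$. Let $\psi$ be a character given by (A) for $P$, and let $F'$ be its field. Since $F'/F$ ramifies at an odd place, $\kappa(G_{F'})=\kappa(G_F)$. So $F'$ is exceptional with the same $m$, and it is special because $F$ is.\smallskip

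{\it Classes coming from $F$.} Let $\Sigma$ be the group of $z\in H^1(F,A)$ whose restriction lies in $\Sha(F',A)$. The kernel of local restriction is $\langle\psi_v\rangle$ for $v\in P$. It is zero for $v\notin P$, since such a place is either split, or odd and unramified. So $z\in\Sigma$ if and only if $2z\in\Sha$ and the support of $z$ is contained in $P$. By (B) and the choice of the $p_j$, this support is one of
\begin{equation}\label{supp}
\emptyset,\qquad\{q\},\qquad P\smallsetminus\{q\},\qquad P.
\end{equation}
Thus $\Sigma/\Sha$ has order 4, with basis $y,\psi$. The kernel of global restriction is $H^1(\Gal(F'/F),A[2])=\langle\psi\rangle$. Restriction therefore maps $\Sha+\langle y\rangle$ isomorphically onto the image of $\Sigma$.\smallskip

{\it There are no other classes.} Let $A_\psi$ be the twist of $A$ by $\psi$. In the exact sequence
$$H^1(F,A)\to H^1(F',A)\to H^1(F,A_\psi),$$
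the second map sends $\Sha(F',A)$ into $\Sha(F,A_\psi)$. So it suffices to prove that $\Sha(F,A_\psi)[2]=0$.

An element of this group comes from a quadratic character $a$. We may add to $a$ the character $\varepsilon+\psi$, which is the coboundary of $1/4$ in $A_\psi$. At the dyadic places $A_\psi=A$, and at the odd places outside $P$ the character $a$ is unramified. So the image of $a$ in $H^1(F,A)$ lies in $\Sigma$. By \eqref{supp}, after adding $\varepsilon+\psi$ if necessary, we have $a\in\mathcal S$.

At $v=p_j$ the character $\psi$ is ramified, so $H^0(F_v,A_\psi)=A[2]$. The kernel of $H^1(F_v,\Z/2)\to H^1(F_v,A_\psi)$ is therefore generated by the ramified character $\varepsilon_v+\psi_v$. As $a_v$ is unramified, it is zero. Thus $\Fr_{p_j}(a)=0$ for $1\le j\le t$, and $a=0$ by injectivity on $\mathcal S$. This proves (b).\smallskip

For (a), omit $y$ and $q$. The space $\mathcal S$ of quadratic characters with image in $\Sha$ has dimension $\rk W_i(F)+1\le t$. With $P=\{p_0,\dots,p_t\}$, the only possible supports are $\emptyset$ and $P$. So $\Sigma=\Sha\oplus\langle\psi\rangle$, and the last step is unchanged.
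\end{proof}

\noindent{\it Proof of Theorem \ref{real}.} Let $\beta\in B^\vee$ be the character with kernel $B'$. Choose a chain
$$\langle\beta\rangle=X_1\subset X_2\subset\dots\subset X_s=B^\vee,\qquad |X_j|=2^j.$$
Apply Lemma \ref{step}(a) to the field of Lemma \ref{base}. We obtain a special field of degree $2^m$ with $\Sha=\langle\chi\rangle\simeq X_1$ and $\rk W_i<r_2$.

Each $X_{j+1}$ is obtained from $X_j$ by adjoining a half of some element, and this element determines the extension. So Lemma \ref{step}(b) extends an isomorphism $\Sha(F,A)\simeq X_j$ to an isomorphism $\Sha(F',A)\simeq X_{j+1}$. The inequality $\rk W_i<r_2$ persists, because $r_2$ doubles while the rank grows by at most 1. The character $\chi$ of $F'$ is the restriction of that of $F$.

We reach in this way infinitely many fields of degree $2^{m-1}|B|$ with $(\Sha,\chi)\simeq(B^\vee,\beta)$. By Lemma \ref{basic}(c), they satisfy $(W_i,D_i)\simeq(B,B')$.

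Finally, suppose that $2^{m-1}B=0$, and let $j\ge1$ be odd. By \eqref{X}, there is an isomorphism $W_j/2^mW_j\simeq W_i/2^mW_i\simeq B$ which carries the image of $D_j$ onto $B'$. This group is killed by $2^{m-1}$, so $2^{m-1}W_j=0$. Hence $(W_j,D_j)\simeq(B,B')$.\qed

\end{document}
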